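\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\p{{\mathbb P}}
\def\F{{\mathcal F}}
\def\L{{\mathcal L}}
\def\ee{\varepsilon}
\def\loc{{\rm loc}}
\def\<{\langle}
\def\>{\rangle}

\title{Sharp growth conditions for the strong completeness of stochastic differential equations with irregular coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give integral tests for the strong completeness of SDEs whose coefficients need not be locally Lipschitz continuous. The first test requires no ellipticity. The second concerns elliptic equations whose singularities, possibly critical, extend to infinity. In the elliptic case the solution flow belongs to $W^{1,p}_{\loc}$ for every finite $p$ and at every time. We show that the resulting growth conditions are optimal in every dimension $d\ge2$: whenever the relevant integral converges, there is a smooth elliptic SDE with the prescribed growth which is complete but not strongly complete.
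\end{abstract}

\section{Introduction}

Let $W$ be an $m$-dimensional Brownian motion on a filtered probability space $(\Omega,\F,\F_t,\p)$ satisfying the usual conditions. Given Borel vector fields $X_0,\dots,X_m$ on $\R^d$, consider
\begin{equation}\label{sde}
dx_t=\sum_{k=1}^mX_k(x_t)\,dW^k_t+X_0(x_t)\,dt.
\end{equation}
We write $X$ for the $d\times m$ matrix with columns $X_1,\dots,X_m$, and $\L=\frac12{\rm tr}(XX^*D^2)+X_0\cdot D$. The SDE is \emph{complete} if pathwise uniqueness holds and there is a non-exploding strong solution $F_t(x)$ from every point $x$. It is \emph{strongly complete} if these solutions also have a version which is continuous in $(t,x)\in[0,\infty)\times\R^d$.

Completeness does not imply strong completeness, even for bounded smooth coefficients, as a degenerate example of X.-M. Li and M. Scheutzow \cite{LS} shows. Sufficient conditions which balance the size of the coefficients against that of their derivatives were found by X.-M. Li \cite{Li}. They were developed by S. Fang, P. Imkeller and T. Zhang \cite{FIZ}, by S. Cox, M. Hutzenthaler and A. Jentzen \cite{CHJ}, and by M. Scheutzow and S. Schulze \cite{SS}. Pathwise criteria are given by X.-M. Li and K. Ying \cite{LY}. For a planar shear model with additive noise, a sharp integral test was recently obtained by D. Chemnitz, M. Engel and M. Scheutzow \cite{CES}.

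Uniformly elliptic equations with $DX,X_0\in L^q(\R^d)$ were solved by N. V. Krylov and M. R\"ockner \cite{KR} and X. Zhang \cite{Z} for $q>d$, and by N. V. Krylov \cite{K3} for $q=d\ge3$; see also D. Luo and G. Zhao \cite{LZ}. X. Chen and X.-M. Li \cite{CL} treated elliptic Sobolev coefficients without such uniform conditions. They proved strong completeness, and that $F_t\in W^{1,p}_\loc$ up to a time depending on $p$. L. Xie and X. Zhang \cite{XZ} weakened the local assumptions and obtained the Sobolev regularity at all times. In both papers a one-sided Lipschitz bound is required outside a compact set. W. Ye \cite{Ye} allowed singularities everywhere for uniformly elliptic, uniformly H\"older $X$, provided that $q>d$ and the $L^q$ norms of $DX$ and $X_0$ on $\{|x|\le r\}$ are $O((\log r)^{(q-d)^2/(2q^2)})$.

The aim of this paper is to find the exact growth that can be allowed. Put $\<x\>=(1+|x|^2)^{1/2}$, and let $|M|$ and $\|M\|$ be the Hilbert--Schmidt and operator norms of a matrix. For $p>2$ and $x\ne y$ define
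\[
H_p(x,y)=\frac{2\<x-y,X_0(x)-X_0(y)\>+|X(x)-X(y)|^2+(p-2)\|X(x)-X(y)\|^2}{|x-y|^2},
\]
and $\bar K_p(x)=\limsup_{y,z\to x}H_p(y,z)$. For weakly differentiable coefficients define also
\[
K_p(x)=\sup_{|\xi|=1}\Big\{2\<DX_0(x)\xi,\xi\>+(p-1)\sum_{k=1}^m|DX_k(x)\xi|^2\Big\}.
\]
For continuous weakly differentiable coefficients, a bound $K_p\le C$ a.e.\ on an open set implies $\bar K_p\le C$ there; see Section \ref{sec-one}. We call $q\in(2,\infty]$ \emph{admissible} if $q\ge d$.

\begin{assumption}\label{A1}
\begin{enumerate}
\item[(1)] Every point is the centre of a ball $B$ on which at least one of the following holds, with constants depending on $B$.
\begin{enumerate}
\item[(a)] $\Lambda^{-1}I\le XX^*\le\Lambda I$ for some $\Lambda$, and $X\in W^{1,q}(B)$, $X_0\in L^q(B)$ for an admissible $q$.
\item[(b)] The coefficients are H\"older continuous and in $W^{1,1}(B)$, and $e^{cK_p}\in L^1(B)$ for some $c>0$ and $p>d\vee2$.
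\item[(c)] The coefficients are continuous, and $H_p(x,y)\le C\log(e+|x-y|^{-1})$ for some $p>d\vee2$.
\end{enumerate}
\item[(2)] The coefficients are locally bounded on $\{|x|>R_1\}$ for some $R_1$. There are $p>d\vee2$, $U\in C^2(\R^d)$ and a non-decreasing $G:[0,\infty)\to[1,\infty)$ such that
\begin{equation}\label{lyap}
e^{-U}\L e^U\le G(U),\quad \bar K_p\le G(U)\quad\text{on }\{|x|>R_1\},\qquad \int_0^\infty\frac{du}{G(u)}=\infty .
\end{equation}
Here $U\ge c_0\log\<x\>$ for some $c_0>0$, and $\log(1+|DU|)=o(U)$ as $|x|\to\infty$.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{T1}
Under Assumption \ref{A1} the SDE \eqref{sde} is strongly complete. If (1a) holds at every point, then for every $t\ge0$, almost surely,
\begin{equation}\label{sob}
F_t\in W^{1,s}_\loc(\R^d;\R^d)\quad\text{for all }1\le s<\infty .
\end{equation}
If moreover $q>d$ at every point, the exceptional null set does not depend on $t$.
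\end{theorem}

Throughout, $\kappa$ and $N$ denote non-decreasing functions from $[1,\infty)$ to itself.

\begin{corollary}\label{Cor}
Suppose that, outside a ball, the coefficients are locally bounded and $\bar K_p(x)\le\kappa(\<x\>)$ for one $p>d\vee2$. Then part (2) of Assumption \ref{A1} holds in each of the following cases, the bounds being required only outside a ball.
\begin{enumerate}
\item[(i)] $2\<x,X_0(x)\>+|X(x)|^2\le C\<x\>^2$ and $\displaystyle\int_1^\infty\frac{dr}{r\kappa(r)}=\infty$.
\item[(ii)] $\<x,X_0(x)\>\le C\<x\>^2$, $|X(x)|\le C\<x\>^\beta$ for some $\beta\in(-\infty,1]$, and $\displaystyle\int_1^\infty\frac{dr}{r^\beta\sqrt{\kappa(r)}}=\infty$.
\end{enumerate}
\end{corollary}

The second theorem needs no pointwise bound on $X_0$ or $DX$ anywhere. For admissible $q$ set
\[
\gamma=\frac q{q-d+1}\qquad(\gamma=1\text{ if }q=\infty).
\]

\begin{assumption}\label{A2}
The matrix $X$ is weakly differentiable. There are $\beta\in(-\infty,1]$, $\Lambda\ge1$ and an admissible $q$ such that, for all $x$, we have $\Lambda^{-1}\<x\>^{2\beta}I\le XX^*(x)\le\Lambda\<x\>^{2\beta}I$ and
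\begin{equation}\label{norm}
\<x\>^{-\beta d/q}\,\big\||DX|+\<\cdot\>^{-\beta}|X_0|\big\|_{L^q(B(x,\<x\>^\beta/2))}\le N(\<x\>).
\end{equation}
\end{assumption}

\begin{theorem}\label{T2}
Suppose that Assumption \ref{A2} holds and that
\begin{equation}\label{test}
\int_1^\infty\frac{dr}{r^\beta N(r)^\gamma}=\infty .
\end{equation}
Then \eqref{sde} is strongly complete, and \eqref{sob} holds almost surely for every $t$. If $q>d$, the null set does not depend on $t$.
\end{theorem}

None of the last three integral conditions can be weakened.

\begin{theorem}\label{T3}
Let $d\ge2$. In each of the following cases there is an SDE with smooth coefficients, and with $m$ depending only on $d$, which has the stated properties and is complete but not strongly complete.
\begin{enumerate}
\item[(i)] If $\int_1^\infty dr/(r\kappa(r))<\infty$: we have $XX^*\ge cI$, the coefficients and their first derivatives grow at most polynomially, and for every $p>2$,
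\[
K_p(x)\le C(p)\kappa(\<x\>),\qquad \sup_{|y|\le1}\big(p|X(x+y)|^2+\<x,X_0(x+y)\>\big)\le C(p).
\]
\item[(ii)] If $\beta\le1$, $q$ is admissible and the integral in \eqref{test} converges: we have $X_0=0$, $XX^*=\<x\>^{2\beta}I$, and \eqref{norm} holds with a constant multiple of $N$.
\end{enumerate}
\end{theorem}

Part (ii) with $q=\infty$ and $N=\sqrt\kappa$ is the converse to Corollary \ref{Cor}(ii). For $\beta=0$, every solution of the equation in (ii) is a Brownian motion.

Let us compare these statements with earlier ones. The hypotheses of \cite[Theorem 1.1]{CL} imply \emph{both} (1a) and (1b), together with case (i) of Corollary \ref{Cor} for $\kappa(r)=C\log(er)$. Thus that theorem is contained in Theorem \ref{T1}. Its polynomial bounds on the coefficients, on their derivatives and on the ellipticity are unnecessary. Ellipticity itself is unnecessary for strong completeness, although it cannot be omitted for \eqref{sob} (Example \ref{ex}). The equation in Theorem \ref{T3}(i) meets every hypothesis of \cite{CL} except the logarithmic bound on $K_p$. For autonomous equations, the strong completeness assertions of \cite{XZ} follow from Theorem \ref{T1} with $G$ linear.

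The table compares the rates of \cite[Proposition 2.3]{SS} with ours, for large $r$ and any $\ee>0$.
\begin{center}
\begin{tabular}{l|lll}
 &$\kappa$ in \cite{SS}&sufficient&not sufficient\\ \hline
case (i)&$\log r$&$\log r\,\log\log r$&$\log r\,(\log\log r)^{1+\ee}$\\
linear growth&$(\log r)^2$&$(\log r\,\log\log r)^2$&$(\log r)^2(\log\log r)^{2+\ee}$\\
bounded coefficients&$r^2$&$(r\log r)^2$&$r^2(\log r)^{2+\ee}$
\end{tabular}
\end{center}
For $\beta=0$, Theorem \ref{T2} allows local $L^q$ norms of size $(r\log r)^{1-(d-1)/q}$, in place of the small power of $\log r$ in \cite{Ye}, and it includes the critical exponent $q=d\ge3$.

Optimality here refers to classes of equations. Equations with special structure, such as those of \cite{CES,LY}, may be strongly complete for other reasons. We do not treat time-dependent coefficients or the endpoint $q=d=2$, and unlike \cite{XZ,Ye} we do not claim moment bounds for $DF_t$.

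The proofs begin by showing that strong completeness is a local property on $\R^d\cup\{\infty\}$. It then remains to estimate how long the flow needs to cross a distant shell. For Theorem \ref{T1} we use chaining, as M. Cranston, M. Scheutzow and D. Steinsaltz \cite{CSS2} did to bound the spread of sets; an iteration over balls also appears in \cite{CES}. For singular equations the speed of spreading was bounded by C. Ling and M. Scheutzow \cite{LiS}. To reach the exponent $\gamma$ we count paths, as in first passage percolation \cite{Ke}, after observing that the $L^q$ norm cannot be large along most of a path. The counterexamples rest on the idea of repeatedly keeping the better of two trajectories, which comes from \cite{CSS1} and is also used in \cite{CES}.

Section \ref{sec-ex} contains the proof of Corollary \ref{Cor} and an example. The patching lemmas are in Section \ref{sec-patch}, and the equations to be patched are studied in Sections \ref{sec-one} and \ref{sec-ell}. The three theorems are proved in Sections \ref{sec-T1}--\ref{sec-T3}.

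\medskip
Notation. $B(x,r)$ is a closed ball and $B_r=B(0,r)$. The positive constants $c,C$ may change from line to line. We write $f\asymp g$ if $cg\le f\le Cg$, and $j_\ee$ is a standard mollifier supported in $B_\ee$.

\section{Examples}\label{sec-ex}

If $L\ge1$ is non-decreasing, then
\begin{equation}\label{osg}
\int^\infty\frac{ds}{L(s)}=\infty\quad\Longrightarrow\quad\int^\infty\frac{ds}{L(s)+s}=\infty .
\end{equation}
This is clear if $L(s)\ge s$ for all large $s$. Otherwise $L(s_n)\le s_n$ along a sequence $s_n\to\infty$, and each interval $[s_n/2,s_n]$ contributes at least $1/4$.

\begin{proof}[Proof of Corollary \ref{Cor}]
In case (i) take $U=2\log\<x\>$ and $G(u)=C+\kappa(e^{u/2})$.

In case (ii) let $r=\<x\>$ and $\varrho=1+\int_1^rs^{-\beta}ds$. Outside a ball, $|X^*D\varrho|\le C$ and $\L\varrho\le Cr^{1-\beta}\le C\varrho$. By \eqref{osg} and an averaging over unit intervals, there is a continuous non-decreasing $L\ge1$ with $L(\varrho)\ge\varrho+\sqrt{\kappa(r)}$ and $\int^\infty ds/L=\infty$. Let $w$ solve $w'=1/L-w$, $w(0)=1$. Then $1/L\le w\le1$, and $f(s)=\int_0^sdt/w(t)$ satisfies
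\[
1\le f'\le L,\qquad 0\le f''\le f',\qquad f'\le1+f .
\]
Put $U=f(\varrho)$. Then $U\ge\varrho\ge\log r$ and $|DU|\le CU^2$, and outside a ball
\[
e^{-U}\L e^U=f'\L\varrho+\tfrac12(f''+f'^2)|X^*D\varrho|^2\le CL(\varrho)^2 .
\]
Define $G$ by $G(f(s))=CL(s)^2$. The integral of $1/G$ diverges because $f'/L^2\ge2/L-w=1/L+w'$ and $w$ is bounded.
\end{proof}

\begin{example}\label{ex}
Without ellipticity, \eqref{sob} may fail at all small times. Let $d=3$ and $X=0$. Take $\psi\in C_c^\infty((-1,1);[0,1])$ with $\psi(0)=1$, and $\chi\in C_c^\infty(\R^3;[0,1])$ equal to $1$ on $B_4$. Set
\[
f(x_1,x_2)=\sum_{n\ge0}2^{-n}\psi(2^nx_1)\cos(2^nx_2),\qquad X_0=\chi\cdot\big(-{\rm sgn}(x_1)|x_1|^{9/10},\,0,\,f(x_1,x_2)\big).
\]
We have $|Df|\le C\log(e+1/|x_1|)$. Hence $X_0\in W^{1,q}$ for $q<10$, and $K_p\le C\log(e+1/|x_1|)$. So (1b) and (2) hold, as does every hypothesis of \cite{CL} other than ellipticity.

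Let $|x|<1$ and $0<t\le1$. The first coordinate $x_1(s)$ of the solution is absorbed at $0$ at time $T=10|x_1|^{1/10}$. If $T<t$, the third coordinate of $F_t(x)$ is
\[
x_3+\int_0^Tf(x_1(s),x_2)\,ds+(t-T)f(0,x_2).
\]
The integral is Lipschitz in $x_2$, whereas the Weierstrass function $f(0,\cdot)$ is nowhere differentiable \cite{H}. Therefore $F_t\notin W^{1,1}_\loc$.
\end{example}

\section{Patching lemmas}\label{sec-patch}

A \emph{model} for \eqref{sde} on a set $O$ is a strongly complete SDE, driven by $W$, whose coefficients agree with those of \eqref{sde} on $O$.

We recall some standard consequences of strong completeness. The flow $F$ is an adapted functional of $W$. Applying this functional to $W_{S+\cdot}-W_S$, for a finite stopping time $S$, defines $F_{S,t}$ for $t\ge S$. If $\xi$ is $\F_S$-measurable, then $F_{S,t}(\xi)$ is the unique solution from $\xi$ at time $S$. By continuity, almost surely $F_t=F_{S,t}\circ F_S$ for all $t\ge S$. A solution given up to a stopping time can be continued by the flow, so uniqueness also holds up to stopping times. Consequently the flows of two models on an open set agree, simultaneously for all initial points, for as long as they stay in that set. This is checked first for rational initial points and extends by continuity.

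The first lemma says that if the points near $z$ move little, then no trajectory can pass by $z$, wherever it comes from.

\begin{lemma}\label{barrier}
The flow of a strongly complete SDE has the following property almost surely, for all $z$, $\delta>0$ and $T$. Suppose that $|F_t(y)-y|\le\delta$ for all $t\le T$ and $y\in B(z,2\delta)$. If $|F_s(x)-z|<\delta$ for some $x\in\R^d$ and $s\le T$, then $|F_t(x)-z|\le3\delta$ for all $t\in[s,T]$.
\end{lemma}

\begin{proof}
We may assume that $s<T$ and that $F_t=F_{s',t}\circ F_{s'}$ for all rational $s'\le t$. For rational $s'>s$ close to $s$, the point $w=F_{s'}(x)$ lies in $B(z,\delta)$. The continuous map $y\mapsto w+y-F_{s'}(y)$ sends $B(z,2\delta)$ into itself, so it has a fixed point $y$ by Brouwer's theorem. Then $F_{s'}(y)=F_{s'}(x)$, and hence $F_t(x)=F_t(y)\in B(z,3\delta)$ for $t\in[s',T]$. Let $s'\downarrow s$.
\end{proof}

\begin{lemma}\label{patch}
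Suppose that \eqref{sde} has a model in a neighbourhood of each point of $\R^d$. Then pathwise uniqueness holds, and solutions exist up to the exit time from any ball. If there is also a model on $\{|x|>R\}$ for some $R$, then \eqref{sde} is strongly complete.
\end{lemma}

\begin{proof}
Let $\tau$ be the first time at which two solutions with the same initial value separate. Countably many open sets carrying a model cover $\R^d$. On the event that the common position at time $\tau$ lies in one of them, both processes solve that model for a positive time after $\tau$, and so they agree for that time. Hence they never separate.

Suppose that there is a model on $\{|x|>R\}$, with flow $F^0$. Choose $\delta<1/3$ and $z_1,\dots,z_n\in B_{R+1}$ such that the sets $O_i=\{|x-z_i|<\delta\}$ cover $B_{R+1}$ and there is a model on $B(z_i,3\delta)$, with flow $F^i$. Put $O_0=\{|x|>R+1\}$ and
\[
\theta=1\wedge\inf\Big\{t:\max_{0\le i\le n}\sup_{y\in B_{R+2}}|F^i_t(y)-y|\ge\delta\Big\}>0 .
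\]
For $i\ge1$ and $x\in O_i$, the path $F^i_t(x)$, $t\le\theta$, stays in $B(z_i,2\delta)$. For $x\in O_0$, the path $F^0_t(x)$, $t\le\theta$, stays outside $B_R$: if it meets $\partial B_{R+1}$ at a point $z$, then Lemma \ref{barrier} keeps it in $B(z,3\delta)$ afterwards. So all these paths solve \eqref{sde}. By uniqueness and continuity they agree on the overlaps of the open sets $O_i$, and they define a continuous solution map on $[0,\theta]\times\R^d$.

Repeat the construction with $W_{\theta+\cdot}-W_\theta$, compose the two maps, and continue in this way. The successive durations are positive, independent and identically distributed, so their sum is infinite. This proves strong completeness.

If no model near infinity is given, take $R$ arbitrary and omit $F^0$. The same concatenation, applied to one initial point, gives a solution until it leaves $B_R$.
\end{proof}

\begin{lemma}\label{iterate}
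Suppose that for every $R$ there is a model on $B_R$, with flow $F^R$. Let $D_n$ be increasing compact sets such that every ball lies in one of them. Suppose that $\sum t_n=\infty$, $\sum\ee_n<\infty$, and that for each large $n$ and all sufficiently large $R$,
\[
\p\big(F^R_t(D_n)\subset D_{n+1}\text{ for all }t\le t_n\big)\ge1-\ee_n .
\]
Then \eqref{sde} is strongly complete.
\end{lemma}

\begin{proof}
Fix $r$ and $T$. Take $n$ large with $B_r\subset D_n$, then $n'$ with $t_n+\dots+t_{n'}\ge T$, and then $R$ large, so that in particular $D_{n'+1}\subset B_{R-1}$. By the flow property, with probability at least $1-\sum_{k\ge n}\ee_k$ we have $F^R_t(B_r)\subset B_{R-1}$ for all $t\le T$. On this event $F^{R'}=F^R$ on $[0,T]\times B_r$ for all integers $R'>R$. As $n$ is arbitrary, the flows $F^R$, $R\in\mathbb N$, almost surely stabilise on every compact subset of $[0,\infty)\times\R^d$. Their limit is a continuous solution map. Uniqueness follows from Lemma \ref{patch}.
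\end{proof}

\section{Equations with a one-sided bound}\label{sec-one}

For $|\xi|=1$ let $Q_p(v,M)=2\<\xi,v\>+|M|^2+(p-2)\|M\|^2$. This function is convex. With $\xi=(x-y)/|x-y|$, its value at the difference quotients of $(X_0,X)$ is $H_p(x,y)$. So $H_p(x,y)$ is at most the larger of its values on the two halves of the segment $[x,y]$, and repeated bisection gives
\begin{equation}\label{segment}
H_p(x,y)\le\sup_{[x,y]}\bar K_p .
\end{equation}
For $C^1$ coefficients $\bar K_p\le K_p$. For the mollified fields $X_k^\ee=X_k*j_\ee$, Jensen's inequality gives $K_p^\ee\le K_p*j_\ee$. Together with \eqref{segment}, this proves the relation between $K_p$ and $\bar K_p$ stated in the introduction.

Since $|M|^2\le d\|M\|^2$, Young's inequality gives, for $2<p'<p$,
\begin{equation}\label{perturb}
Q_{p'}(v+v',M+M')\le Q_p(v,M)+2|v'|+C|M'|^2 .
\end{equation}
For a Lipschitz function $\chi:\R^d\to[0,1]$, call the SDE with coefficients $\chi X$ and $\chi^2X_0$ the \emph{$\chi$-equation}. Its generator is $\chi^2\L$. By \eqref{perturb}, on any set where $X$ and $X_0$ are bounded, its function $H^\chi_{p'}$ satisfies
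\begin{equation}\label{cut}
H^\chi_{p'}(x,y)\le\chi(x)^2H_p(x,y)+C .
\end{equation}
Finally, let $z_t=x_t-y_t$ be the difference of two solutions and let $\ee\ge0$. By It\^o's formula,
\begin{equation}\label{ito}
\text{the drift of }(\ee^2+|z_t|^2)^{p/2}\text{ is at most }\tfrac p2(\ee^2+|z_t|^2)^{p/2-1}|z_t|^2H_p(x_t,y_t).
\end{equation}

The next lemma is a variant of a result of S. Fang and T. Zhang \cite{FZ}.

\begin{lemma}\label{loglip}
Suppose that the coefficients are bounded, that there is a weak solution from every point, and that $H_p(x,y)\le C\log(e+|x-y|^{-1})$ on $\R^d$ for some $p>d\vee2$. Then \eqref{sde} is strongly complete.
\end{lemma}

\begin{proof}
For $0<\ee\le1/2$ we have $s^2\log(e+1/s)\le C(\ee^2+s^2)\log(1/\ee)$. By \eqref{ito}, $\ee^{C_1t}(\ee^2+|z_t|^2)^{p/2}$ is a supermartingale for some $C_1$ independent of $\ee$. A continuous non-negative supermartingale with deterministic initial value satisfies $\E\sup_tZ_t^\alpha\le Z_0^\alpha/(1-\alpha)$ for $0<\alpha<1$. Hence
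\[
\E\sup_{t\le T}|z_t|^{p\alpha}\le C\ee^{-C_1T\alpha}(\ee^2+|z_0|^2)^{p\alpha/2}.
\]
Fix $\alpha<1$ and $T>0$ with $(p-C_1T)\alpha>d$. Taking $z_0=0$ and $\ee\to0$ gives pathwise uniqueness on $[0,T]$, and hence for all times. Strong solutions exist by the Yamada--Watanabe theorem. Taking $\ee=|z_0|$ and applying Kolmogorov's criterion in $C([0,T];\R^d)$ gives a continuous flow on $[0,T]$. It extends to all times by composition.
\end{proof}

\begin{lemma}\label{modelb}
If (1b) or (1c) holds on a ball, then \eqref{sde} has a model near its centre.
\end{lemma}

\begin{proof}
Assume (1b), with H\"older exponent $\alpha$. On a small concentric ball, Jensen's inequality gives
\[
K_p^\ee\le c^{-1}\log\big(e^{cK_p}*j_\ee\big)\le C\log(1/\ee),
\]
and by \eqref{segment} the same bound holds for $H^\ee_p$. Given $x,y$ in this ball, take $\ee=|x-y|^{1/\alpha}$, so that $|X_k-X_k^\ee|\le C|x-y|$ for $0\le k\le m$. By \eqref{perturb}, $H_{p'}(x,y)\le H_p^\ee(x,y)+C$ for $p'\in(d\vee2,p)$. Thus (1c) holds on the smaller ball.

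Assume (1c). Let $\chi$ be smooth, supported in the interior of the ball and equal to $1$ near its centre. The $\chi$-equation has bounded continuous coefficients, and therefore weak solutions. By \eqref{cut} and Lemma \ref{loglip} it is a model.
\end{proof}

\section{Estimates for elliptic equations}\label{sec-ell}

Put $J=|DX|+|X_0|$. The following lemma is essentially known. Its proof uses the transformation of A. K. Zvonkin \cite{Zv} as in \cite{Z}, and an energy estimate of the kind found in \cite{BFGM,K3}. We include it because we need rectangular $X$ and uniform constants.

\begin{lemma}\label{ell}
Suppose that $\Lambda^{-1}I\le XX^*\le\Lambda I$ on $\R^d$ and $J\in L^q(\R^d)$ for a finite admissible $q$. Then \eqref{sde} is strongly complete and \eqref{sob} holds, with a null set independent of $t$ if $q>d$. There are $\ee_1,C>0$ depending only on $d,m,q,\Lambda$ such that, if $\|J\|_q\le\ee_1$, then
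\begin{equation}\label{kolm}
\E|F_t(x)-F_s(y)|^{2d+4}\le C(|x-y|+|t-s|)^{d+2},\qquad x,y\in B_1,\quad s,t\in[0,1].
\end{equation}
\end{lemma}

\begin{proof}
\emph{The case $q>d$.} All constants will depend on the coefficients only through $\Lambda$ and an upper bound for $\|J\|_q$. We use two known facts.

First, for a bounded uniformly elliptic diffusion matrix and a drift in $L^d_\loc$, solutions spend no time in Lebesgue null sets, and It\^o's formula holds for functions in $W^{2,q}_\loc$. See \cite{K2}; for $d=1$ use the occupation times formula. In particular we may replace $X$ by its H\"older continuous version.

Second, let $\L'$ have bounded, uniformly elliptic, uniformly continuous second order coefficients and a bounded drift. For $1<s<\infty$, large $\mu$ and $f\in L^s$, the equation $(\mu-\L')w=f$ has a unique solution in $W^{2,s}$, and $\mu\|w\|_s+\|D^2w\|_s\le C\|f\|_s$. The solutions for different $s$ agree \cite{K1}. By interpolation,
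\begin{equation}\label{res}
\|Dw\|_\infty\le C\mu^{-(1-d/q)/2}\|f\|_q,\qquad \|w\|_\infty\le C\mu^{-(1-d/q)}\|f\|_{q/2}.
\end{equation}

By the first bound and a Neumann series, for large $\mu$ there is $u\in W^{2,q}(\R^d;\R^d)$ with $(\mu-\L)u=X_0$ and $\|Du\|_\infty\le1/2$. The map $\Phi={\rm id}+u$ is bi-Lipschitz, and $\Phi,\Phi^{-1}\in W^{2,q}_\loc$. So $x_t$ solves \eqref{sde} if and only if $y_t=\Phi(x_t)$ solves the SDE with coefficients
\[
\hat X=(D\Phi\,X)\circ\Phi^{-1},\qquad\hat X_0=\mu\,u\circ\Phi^{-1}.
\]
These are bounded and continuous, so weak solutions exist. Moreover $\hat X_0$ is Lipschitz, $\hat X$ is uniformly elliptic, and $D\hat X\in L^q$.

Apply It\^o's formula to the resolvent of the new generator and use the second bound in \eqref{res}. For small $\sigma$ this gives
\[
\E\Big[\int_t^{t+\sigma}f(y_r)\,dr\,\Big|\,\F_t\Big]\le C\sigma^{1-d/q}\|f\|_{q/2},
\]
first for $0\le f\in C_c^\infty$ and then for all Borel $f\ge0$. By Khasminskii's lemma, $\int_0^Tf(y_r)dr$ has exponential moments of all orders when $f\in L^{q/2}$.

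Take $f=(\mathcal M|D\hat X|)^2\in L^{q/2}$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. Then $|\hat X(y)-\hat X(y')|^2\le C|y-y'|^2(f(y)+f(y'))$. By \eqref{ito}, for two solutions and any $p\ge1$, the process
\[
Z_t=e^{-A_t}|y_t-y_t'|^{4p},\qquad A_t=C(p)\int_0^t(1+f(y_r)+f(y'_r))\,dr,
\]
is a supermartingale. Therefore
\[
\E\sup_{t\le T}|y_t-y'_t|^p\le\big(\E\sup_{t\le T}Z_t^{1/2}\big)^{1/2}\big(\E e^{A_T/2}\big)^{1/2}\le C|y_0-y_0'|^p .
\]
This gives pathwise uniqueness and, by the Yamada--Watanabe and Kolmogorov theorems, strong completeness. It also gives \eqref{kolm}, because $\hat X$ and $\hat X_0$ are bounded. By Fatou's lemma, almost surely
\[
\liminf_{n\to\infty}\int_{B_R}\sup_{t\le T}\sum_{i=1}^dn^p|F_t(x+e_i/n)-F_t(x)|^p\,dx<\infty
\]
for all integers $p,R,T$. Hence \eqref{sob} holds for all $t$ at once.

\emph{The case $q=d\ge3$.} We use the following results from \cite[Sections 2 and 4]{K3}.
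\begin{itemize}
\item The SDE is strongly complete.
\item Suppose that $X^\ee\to X$ a.e., with common ellipticity bounds, and that $DX^\ee\to DX$ and $X_0^\ee\to X_0$ in $L^d$. Then $\E\sup_{t\le T}|F^\ee_t(x)-F_t(x)|^n\to0$ for all $x,n,T$.
\item $\E\int_0^tf(F_s(x))ds\le C\sqrt t\,\|f\|_d$, where $C$ depends only on $d$, $\Lambda$ and a bound for $\|X_0\|_d$.
\end{itemize}
The last estimate with $f=|X_0|$, the Markov property and the Burkholder--Davis--Gundy inequality give
\begin{equation}\label{time}
\E|F_t(x)-F_s(x)|^n\le C(n)|t-s|^{n/2}.
\end{equation}
Let $X_k^\ee=X_k*j_\ee$. By Poincar\'e's inequality, the mean of $|X-X^\ee(x)|$ over $B(x,\ee)$ is at most $C\|DX\|_{L^d(B(x,\ee))}$, which tends to $0$ uniformly in $x$. So for small $\ee$ the mollified equation is elliptic with constant $2\Lambda$, and $F^\ee_t\to F_t$ in $L^n(\Omega\times B_R)$.

Fix an even $n$, and regard $w(t,x):v\mapsto\E|DF^\ee_t(x)v|^n$ as an element of the finite-dimensional Euclidean space of homogeneous polynomials of degree $n$. It is smooth, with bounded $x$-derivatives on bounded time intervals. The backward equation of the derivative flow is
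\[
\partial_tw=\L^\ee w+\sum_{k=1}^m\Big(\mathsf R(DX_k^\ee)(X_k^\ee\cdot D_x)w+\tfrac12\mathsf S(DX_k^\ee)w\Big)+\mathsf R(DX_0^\ee)w,
\]
where $\mathsf R(M)w=D_vw(Mv)$ is linear in $M$ and $\mathsf S(M)w=D_v^2w(Mv,Mv)$ is quadratic in $M$. Take the inner product with $\rho^2w$, where $\rho=e^{-\<x\>}$, and integrate in $x$. Integrate by parts in the second order part of $\L^\ee$ and in the last term. With $J^\ee=J*j_\ee$, Young's inequality gives
\[
\frac d{dt}\|\rho w\|_2^2\le-c\|D_x(\rho w)\|_2^2+C\|(1+J^\ee)\rho w\|_2^2,
\]
where $c,C$ depend only on $d,m,n,\Lambda$. By the H\"older and Sobolev inequalities, for every $A\ge0$,
\[
\|J^\ee\rho w\|_2\le A\|\rho w\|_2+C\|(J-A)^+\|_d\,\|D_x(\rho w)\|_2 .
\]
Choose $A$ so that the last term can be absorbed; if $\|J\|_d$ is small, take $A=0$. Gronwall's lemma then bounds $\E\int_{B_R}|DF^\ee_t|^ndx$ uniformly in $\ee$ and $t\le T$. By weak compactness the same bound holds for $F_t$, which proves \eqref{sob}. For $n=2d+4$, Morrey's inequality gives $\E|F_t(x)-F_t(y)|^n\le C|x-y|^{n-d}$ on $B_1$. With \eqref{time} this proves \eqref{kolm}.
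\end{proof}

\begin{lemma}\label{modela}
Suppose that (1a) holds on $B=B(z,\ell)$. Then there is a model on $B$ to which Lemma \ref{ell} applies. There are $\ee_0>0$ and a function $\varpi$ with $\varpi(0+)=0$, both depending only on $d,m,q,\Lambda$, with the following property. If
\begin{equation}\label{good}
\ell^{1-d/q}\|J\|_{L^q(B)}\le\ee_0,
\end{equation}
then the flow of any model on $B$ satisfies
\[
\p\Big(\sup_{t\le\sigma\ell^2}\ \sup_{y\in B(z,\ell/2)}|F_t(y)-y|\ge\ell/4\Big)\le\varpi(\sigma),\qquad0<\sigma<1 .
\]
\end{lemma}

\begin{proof}
The left side of \eqref{good} is invariant under Brownian scaling, so we may take $B=B_1$. If $q=\infty$, replace it by $d+2$. Keep the coefficients on $B_1$, and outside $B_1$ use the diffusion matrix $X(x/|x|^2)$ and zero drift. The ellipticity bounds are preserved. Since $q\ge d$,
\[
\int_{|x|>1}\big|D\big(X(x/|x|^2)\big)\big|^qdx=\int_{B_1}|y|^{2(q-d)}|DX(y)|^qdy\le\|DX\|^q_{L^q(B_1)} .
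\]
So Lemma \ref{ell} applies. If $\ee_0$ is small, then \eqref{kolm} and Kolmogorov's criterion bound a moment of a H\"older norm of $F$ on $[0,1]\times B_1$. This gives the estimate, with $\varpi(\sigma)=C\sigma^c$. The event in question depends only on paths stopped inside $B_{3/4}$, so it is the same for every model.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{sec-T1}

By Lemmas \ref{modelb} and \ref{modela} there is a model near each point. This is the only way in which part (1) of Assumption \ref{A1} is used for strong completeness. By Lemma \ref{patch} it remains to find a model near infinity. Let $\chi:\R^d\to[0,1]$ be smooth, equal to $0$ on $B_{R_1+1}$ and to $1$ outside $B_{R_1+2}$. We show that the $\chi$-equation is strongly complete.

\medskip
\emph{Step 1: models on balls.} Let $\chi_R\in C_c^\infty$ satisfy $0\le\chi_R\le\chi$ and $\chi_R=\chi$ on $B_R$. By \eqref{segment} and \eqref{cut}, the $\chi_R$-equation has bounded coefficients and $H_{p'}$ bounded above, for $p'\in(d\vee2,p)$.

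It also has weak solutions. If $\chi_R(x)=0$, take the constant path. Otherwise Lemma \ref{patch} gives a solution $x_t$ of \eqref{sde} from $x$, up to the exit time $\tau$ from $\{\chi_R>0\}$. Change its time by the inverse of $A_t=\int_0^t\chi_R(x_s)^{-2}ds\ge t$. If $A_\tau<\infty$, keep the path constant after time $A_\tau$. The resulting process solves the martingale problem for $\chi_R^2\L$.

By Lemma \ref{loglip}, the $\chi_R$-equation is a model for the $\chi$-equation on $B_R$. Denote its flow by $F^R$.

\medskip
\emph{Step 2: the time needed to leave a sublevel set.} Decrease $p$ slightly and add a constant to $G$. By \eqref{cut}, the $\chi$-equation then satisfies \eqref{lyap} on all of $\R^d$. Fix $A>1$ and $M$ with
\[
(p-d)A\ge d/c_0+3p/2+1,\qquad M\ge d(A+1/c_0)+3 .
\]
Let $u$ be large, let $t=u/G(Mu+1)$, and let $R$ be so large that $\{U\le Mu+1\}\subset B_{R-1}$. We claim that
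\begin{equation}\label{level}
\p\big(F^R_s(\{U\le u\})\subset\{U\le Mu+1\}\text{ for all }s\le t\big)\ge1-Ce^{-u}.
\end{equation}

For large $u$ we have $|DU|<e^u$ on $\{U\le Mu+1\}$. Hence this set contains every ball of radius $e^{-u}$ centred in $\{U\le Mu\}$. Fix $x_0$ with $U(x_0)\le u$, put $B=B(x_0,e^{-Au})$, and let
\[
\tau=\inf\Big\{s:\ U(F_s^R(x_0))\ge Mu\ \text{ or }\ \sup_{x\in B}|F^R_s(x)-F^R_s(x_0)|\ge e^{-u}\Big\}.
\]
Up to time $\tau$, the set $F_s^R(B)$ lies in a ball on which $U\le Mu+1$. From \eqref{lyap}, \eqref{segment} and \eqref{ito} we obtain
\[
\E\,e^{U(F^R_{t\wedge\tau}(x_0))}\le e^{2u},\qquad\E|F^R_{t\wedge\tau}(x)-F^R_{t\wedge\tau}(y)|^p\le e^{pu/2}|x-y|^p\quad(x,y\in B).
\]
Since $p>d$, Kolmogorov's estimate, rescaled to $B$, gives
\[
\E\sup_{x\in B}|F^R_{t\wedge\tau}(x)-F^R_{t\wedge\tau}(x_0)|^p\le Ce^{pu/2-Apu}.
\]
By Markov's inequality, $\p(\tau\le t)\le e^{(2-M)u}+Ce^{(3p/2-Ap)u}$. The set $\{U\le u\}$ lies in $B(0,e^{u/c_0})$, so it is covered by at most $Ce^{d(A+1/c_0)u}$ such balls $B$. Summing over them proves \eqref{level}.

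\medskip
\emph{Step 3: conclusion.} Put $u_n=(M+1)^n$, $D_n=\{U\le u_n\}$ and $t_n=u_n/G(u_{n+1})$. Then
\[
(M+1)^2t_n\ge\int_{u_{n+1}}^{u_{n+2}}\frac{du}{G(u)},
\]
so $\sum t_n=\infty$. By \eqref{level} and Lemma \ref{iterate} the $\chi$-equation is strongly complete. Hence so is \eqref{sde}.

Suppose finally that (1a) holds at every point. By compactness it holds on each $B_R$, with an admissible exponent which exceeds $d$ if the local ones do. Almost surely, for any $T$ and $r$, the compact set $F([0,T]\times B_r)$ lies in $B_{R-1}$ for some integer $R$. Then on $[0,T]\times B_r$ the flow $F$ coincides with that of the model on $B_R$ given by Lemma \ref{modela}. So \eqref{sob} follows from Lemma \ref{ell}. \qed

\section{Proof of Theorem \ref{T2}}\label{sec-T2}

We first show that local $L^q$ norms of size $N$ limit the speed of the flow to $CN^\gamma$.

\begin{proposition}\label{speed}
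Let $F$ be the flow of a strongly complete SDE, let $q$ be admissible, and let $r\ge10$ and $N\ge1$ be numbers. Suppose that whenever $r-1\le|z|\le2r$, condition (1a) holds on $B(z,1)$ with constant $\Lambda$, and $\|J\|_{L^q(B(z,1))}\le N$. Then, with $c=c(d,m,q,\Lambda)>0$,
\[
\p\big(F_t(B_r)\subset B_{2r}\text{ for all }t\le crN^{-\gamma}\big)\ge1-e^{-rN^\gamma}.
\]
\end{proposition}

\begin{proof}
Let $\eta\in(0,1/2)$ be a small constant, and set
\[
\ell=\eta N^{-\gamma},\qquad\delta=\ell/4,\qquad k=\lfloor r/(10\delta)\rfloor\ge rN^\gamma .
\]
A \emph{chain} is a sequence $z_1,\dots,z_k$ of distinct points of the lattice $(\delta/\sqrt d)\mathbb Z^d$ with $r-1\le|z_i|\le2r$ and $|z_{i+1}-z_i|\le5\delta$. There are at most $Ck^d$ choices for $z_1$, so there are at most $C_1^k$ chains, with $C_1=C_1(d)$. Call an index $i$ \emph{good} if \eqref{good} holds on $B(z_i,\ell)$, and \emph{bad} otherwise.

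\medskip
\emph{Step 1: at least half of the indices of any chain are good.} If $q=\infty$ and $\eta\le\ee_0$, all indices are good. Let $q<\infty$. Divide the chain into at most $Ck\ell$ blocks, each consisting of at most $1/(10\delta)$ consecutive points. The balls $B(z_i,\ell)$ of a block lie in the unit ball about its first point. They have bounded overlap, since the $z_i$ are distinct lattice points. A bad ball carries an integral of $J^q$ larger than $\ee_0^q\ell^{d-q}$. The number of bad indices is therefore at most
\[
Ck\ell\cdot N^q\ell^{q-d}=C\eta^{q-d+1}k .
\]
Fix $\eta$ so that this is at most $k/2$.

\medskip
\emph{Step 2: every chain is slow.} For a fixed chain define stopping times by $S_1=0$ and $S_{i+1}=S_i+\theta_i$, where
\[
\theta_i=\ell^2\wedge\inf\Big\{t:\sup_{y\in B(z_i,2\delta)}|F_{S_i,S_i+t}(y)-y|\ge\delta\Big\}.
\]
For good $i$, Lemma \ref{modela} gives $\p(\theta_i\le\sigma\ell^2\mid\F_{S_i})\le\varpi(\sigma)$. Put $T=\sigma k\ell^2/4$. If $S_{k+1}\le T$, then at most $k/4$ indices have $\theta_i>\sigma\ell^2$, so at least $k/4$ good indices have $\theta_i\le\sigma\ell^2$. The probability that this happens for some chain is at most $(2C_1)^k\varpi(\sigma)^{k/4}$. Fix $\sigma$ so small that $2C_1\varpi(\sigma)^{1/4}\le e^{-1}$. Then $T\ge crN^{-\gamma}$, and with probability at least $1-e^{-k}$ every chain has $S_{k+1}>T$.

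\medskip
\emph{Step 3: a trajectory is no faster than its chain.} Suppose that $x_t=F_t(x)$, with $x\in B_r$, first reaches $\partial B_{2r}$ at time $t^*$. Let $s_1$ be the last time before $t^*$ at which it is in $B_r$. Given $s_i$, choose a lattice point $z_i$ with $|x_{s_i}-z_i|<\delta$, and let $s_{i+1}$ be the last time in $[s_i,t^*]$ at which $x_t\in B(z_i,4\delta)$.

Inductively, for $i\le k$, we have $|z_i|\le r+(5i-4)\delta\le3r/2-4\delta$. Hence $s_{i+1}<t^*$ and $|x_{s_{i+1}}-z_i|=4\delta$, and so $|z_{i+1}-z_i|\le5\delta$. For $j>i$ we have $|x_{s_j}-z_i|\ge4\delta$, so $z_j\ne z_i$. Thus $z_1,\dots,z_k$ is a chain.

We claim that its stopping times satisfy $S_i\le s_i$ for all $i\le k+1$. As there are finitely many chains, we may assume that the flow property and Lemma \ref{barrier} hold at the stopping times of all of them. The claim is true for $i=1$. Suppose that $S_i\le s_i$ but $S_{i+1}>s_{i+1}$. Apply Lemma \ref{barrier} to the flow $F_{S_i,\cdot}$ on $[S_i,S_{i+1}]$. It gives $|x_{s_{i+1}}-z_i|\le3\delta$, a contradiction. Hence $t^*\ge S_{k+1}$, and Step 2 completes the proof.
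\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Condition (1a) holds on every ball, so Lemma \ref{modela} provides models with flows $F^R$. If $\beta=1$, replace $N(r)^\gamma$ by $N(r)^\gamma+\log r$. By \eqref{osg}, in the variable $\log r$, this preserves \eqref{test}.

Let $r=2^n$ be large, $R\ge3r$ and $A=r^\beta/10$. The flow $A^{-1}F^R_t(Ax)$ has coefficients $A^{-1}X_k(Ax)$ on $B_{3r/A}$. On the shell $\{0.8r\le|x|\le2.1r\}$ we have $\<x\>^\beta\asymp A$. A ball of radius $A$ in this shell is covered by a bounded number of the balls in \eqref{norm}, with centres in the shell. So the rescaled flow satisfies the hypotheses of Proposition \ref{speed}, with radius $r/A=10r^{1-\beta}$, with $CN(3r)$ in place of $N$, and with an ellipticity constant independent of $n$.

We may therefore take in Lemma \ref{iterate}
\[
D_n=B_r,\qquad t_n=c\,r^{1-\beta}N(3r)^{-\gamma},\qquad\ee_n=\exp\big(-r^{1-\beta}N(3r)^\gamma\big).
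\]
The $\ee_n$ are summable. Also $t_n\ge c\int_{3r}^{6r}s^{-\beta}N(s)^{-\gamma}ds$, so $\sum t_n=\infty$. This proves strong completeness, and \eqref{sob} follows as at the end of Section \ref{sec-T1}.
\end{proof}

\section{Construction of the counterexamples}\label{sec-T3}

We begin with a noise of prescribed correlation length.

\begin{lemma}\label{noise}
Let $\ell:\R^d\to(0,\infty)$ have Lipschitz constant at most $1/10$. There are $m_0=m_0(d)$ and a smooth $\phi:\R^d\to\R^{m_0}$ with $|\phi|=1$ and $|D\phi|\le C/\ell$, such that for every $x$,
\[
\<\phi(y),\phi(y')\>=0\qquad\text{if }y,y'\in B(x,3\ell(x))\text{ and }|y-y'|\ge\ell(x)/2 .
\]
\end{lemma}

\begin{proof}
Take a maximal disjoint family of balls $B(z_i,\ell_i/100)$, where $\ell_i=\ell(z_i)$. By maximality the balls $B(z_i,\ell_i/40)$ cover $\R^d$. Let $\psi_i(x)=\psi((x-z_i)/\ell_i)$, where $\psi\ge0$ is smooth, equal to $1$ on $B_{1/40}$ and supported in $B_{1/20}$.

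If the support of $\psi_i$ meets $B(x,3\ell(x))$, then $\ell(x)/2\le\ell_i\le2\ell(x)$. Call $i\ne j$ adjacent if, for some $x$, the supports of $\psi_i$ and $\psi_j$ both meet $B(x,3\ell(x))$. By comparing volumes, each index has fewer than $m_0(d)$ neighbours. So there are colours $c(i)\in\{1,\dots,m_0\}$ which differ on adjacent indices.

Put $\Psi=\sum_i\psi_ie_{c(i)}$ and $\phi=\Psi/|\Psi|$. Then $|\Psi|\ge1$ and $|D\Psi|\le C/\ell$. If $y,y'\in B(x,3\ell(x))$ and $\<\Psi(y),\Psi(y')\>\ne0$, then $y$ and $y'$ lie in the support of the same $\psi_i$. Hence $|y-y'|\le\ell_i/10\le\ell(x)/5$.
\end{proof}

\begin{proposition}\label{blow}
Let $d\ge2$. Let $a$ and $h$ be smooth positive functions with $\inf h=0$, let $X_0$ be smooth, and let $\lambda$ be positive and Lipschitz. Suppose that there is $C_0$ such that, whenever $h(x)<1/C_0$ and $|y-x|\le\lambda(x)/C_0$,
\begin{equation}\label{hyp}
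\begin{aligned}
\lambda(x)&\le C_0a(x)^2|Dh(x)|,&\qquad\lambda(x)|D^2h(y)|&\le C_0|Dh(x)|,\\
\lambda(x)|Da(y)|&\le C_0a(x),&\lambda(x)|X_0(y)|&\le C_0a(x)^2 .
\end{aligned}
\end{equation}
Then there is a smooth $X$, with $m=dm_0$, $XX^*=a^2I$ and $|DX|\le C(|Da|+a/\lambda)$, for which \eqref{sde} is not strongly complete.
\end{proposition}

\begin{proof}
Let $\ell=\eta\lambda$ with $\eta$ small, and take $\phi$ from Lemma \ref{noise}. With independent $m_0$-dimensional Brownian motions $W^{(1)},\dots,W^{(d)}$, consider
\[
dx_t^j=a(x_t)\<\phi(x_t),dW^{(j)}_t\>+X_0^j(x_t)\,dt,\qquad1\le j\le d .
\]
The corresponding $X$ satisfies the stated bounds. Suppose, for a contradiction, that the equation is strongly complete, with flow $F$.

\medskip
\emph{Step 1: choosing the better of two trajectories.} The domain
\[
\mathcal D=\{(y,y')\in\R^{2d}:\ |y|^2+(|y'-y|-1)^2<1/4\}
\]
is bounded and smooth, and it is connected because $d\ge2$. Let $e$ be a unit vector. Let $v\in C^2(\overline{\mathcal D})$ be harmonic, with smooth boundary values which are not identically zero and lie between $0$ and $\<e,y'-y\>^+$. By the strong maximum principle, $v\ge2c_1>0$ on the compact set $\{y=0,\ |y'|=1\}$. By rotation invariance, $c_1$ and the $C^2$ norm of $v$ may be taken independent of $e$.

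Let $h(x)<1/C_0$. Write $\ell=\ell(x)$, $a=a(x)$ and $e=-Dh(x)/|Dh(x)|$, and let $|x'-x|=\ell$. Consider the rescaled pair
\[
(y_t,y_t')=\ell^{-1}\big(F_{t\ell^2/a^2}(x)-x,\ F_{t\ell^2/a^2}(x')-x\big)
\]
up to its exit time $\hat\tau$ from $\mathcal D$. On $\overline{\mathcal D}$ we have $|y|\le1/2$, $|y'|\le2$ and $|y-y'|\ge1/2$. So, by Lemma \ref{noise}, the martingale parts of $y$ and $y'$ are orthogonal. By \eqref{hyp}, the pair has covariance matrix $I+O(\eta)$ and drift $O(\eta)$, uniformly in $x,x'$.

For small $\eta$, It\^o's formula applied to $|y|^2$ gives $\E\hat\tau\le1$. Applied to $v$ and to $\<e,y\>$, it then gives
\[
\E\max\big(\<e,y_{\hat\tau}\>,\<e,y'_{\hat\tau}\>\big)=\E\<e,y_{\hat\tau}\>+\E\<e,y'_{\hat\tau}-y_{\hat\tau}\>^+\ge2c_1-C\eta .
\]
Let $\tau=\hat\tau\ell^2/a^2$, and let $x^+$ be whichever of $F_\tau(x)$, $F_\tau(x')$ has the larger component along $e$. By \eqref{hyp}, the second order Taylor remainder of $h(x^+)$ about $x$ is at most $C\eta\ell|Dh(x)|$, and so is $\E\tau$. Thus, once $\eta$ is fixed small enough,
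\begin{equation}\label{step}
\E\big[h(x^+)+\tau\big]\le h(x)-c_1\ell(x)|Dh(x)| .
\end{equation}

\emph{Step 2: iteration.} Choose $R$ with $\p(\sup_{t\le1}|F_t(0)|\le R)\ge3/4$. Since $h$ is positive and continuous, there is $h_0<\min(1,1/C_0)$ such that $|x|-\ell(x)>R$ on $\{h<h_0\}$. Pick $z_0$ with $h(z_0)<h_0/2$. Let $\Gamma$ be the segment $[0,z_0]$ and let $T_0=0$.

We construct stopping times $T_n$ and $\F_{T_n}$-measurable points $z_n\in F_{T_n}(\Gamma)$. If $h(z_n)+T_n\ge h_0$ or $|F_{T_n}(0)|>R$, we stop, and keep $(z_n,T_n)$ constant from then on. Otherwise the curve $F_{T_n}(\Gamma)$ contains $z_n$ and a point at distance more than $\ell(z_n)$ from it. Let $z_n'$ be the first point of the curve at distance exactly $\ell(z_n)$ from $z_n$. Apply Step 1 to $z_n$, $z_n'$ and the flow $F_{T_n,\cdot}$, and set $z_{n+1}=z_n^+$ and $T_{n+1}=T_n+\tau$.

By \eqref{step}, $h(z_n)+T_n$ is a non-negative supermartingale, so it reaches $h_0$ with probability at most $1/2$. Hence, with probability at least $1/4$, we never stop. On that event $T_n\le1$ for all $n$, and summing \eqref{step} shows that $\sum_n\ell(z_n)|Dh(z_n)|<\infty$ almost surely. By \eqref{hyp} the terms of this series are at least $\eta\lambda(z_n)^2/(C_0a(z_n)^2)$, and $\lambda/a$ is bounded below on compact sets. So $|z_n|\to\infty$. But all $z_n$ lie in the compact set $F([0,1]\times\Gamma)$, a contradiction.
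\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
In case (i) put $f=1/\kappa$ and $\beta=1$. In case (ii) put $f=N^{-\gamma}$. In both cases $f$ is non-increasing and $\int_1^\infty f(s)s^{-\beta}ds<\infty$. Extend $f$ by $f(1)$ to $[0,1]$, let $n=2+|\beta|$, and define
\[
g(s)=\int_0^\infty t^ne^{-t}f(st)\,dt=s^{-n-1}\int_0^\infty t^ne^{-t/s}f(t)\,dt .
\]
Then $g$ is smooth, bounded and non-increasing, and $g\ge cf$. Since $s^{n+1}g(s)$ is non-decreasing, $|g'(s)|\le Cg(s)/s$. By Fubini's theorem,
\[
\int_1^\infty g(s)s^{-\beta}ds=\int_0^\infty t^{n+\beta-1}e^{-t}\int_t^\infty f(s)s^{-\beta}ds\,dt<\infty .
\]
Write $r=\<x\>$ and $P(r)=\int_r^\infty g(s)s^{-\beta}ds$. In both constructions below $\lambda\le Cr$, and $r$ is large where $h$ is small. For large $C_0$, the quantities $r$ and $g(r)$ therefore vary only by bounded factors on the balls in \eqref{hyp}.

\medskip
(i) Take
\[
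h=\sqrt{P(r)},\qquad\lambda=rh,\qquad a=\frac{rh}{\sqrt{g(r)}},\qquad X_0=-\frac{h}{g(r)}\,x .
\]
We have $P(r)\ge g(2r)\log2\ge cg(r)$. So the logarithmic derivatives of $g,h,\lambda,a$ with respect to $r$ are $O(1/r)$. In particular $\lambda$ is Lipschitz and $|Da|\le Ca/r$. For large $r$,
\[
|Dh|\asymp\frac g{rh}=\frac\lambda{a^2},\qquad|D^2h|\le\frac{C|Dh|}r,\qquad|X_0|\le\frac{a^2}\lambda .
\]
Thus \eqref{hyp} holds, and Proposition \ref{blow} gives an SDE which is not strongly complete. It satisfies $a^2\ge cr^2$ and $|DX|^2+|DX_0|\le C/g\le C\kappa(r)$. All growth is polynomial, because $1/g\le Cr^{n+1}$. Finally, for $|y|\le1$, with $r,g,h$ evaluated at $x+y$,
\[
p|X(x+y)|^2+\<x,X_0(x+y)\>=\frac hg\big(pd\,r^2h-\<x,x+y\>\big).
\]
This is negative for large $|x|$, since $h\to0$. In particular the SDE is complete.

\medskip
(ii) Here the roughness is concentrated along a coordinate axis. Write $x=(x_1,y)\in\R\times\R^{d-1}$ and take
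\[
a=r^\beta,\qquad X_0=0,\qquad\lambda=r^\beta g(r)+|y|,\qquad h=P(r)+r^{-2\beta}|y|^2 .
\]
As $\beta\le1$, the function $\lambda$ is Lipschitz, and $|D^2h|\le Cr^{-2\beta}$ and $|Da|\le Ca/r$ everywhere. As $h(x)\to0$ we have $r\to\infty$ and $|y|/r\to0$, so that $x/r=\pm e_1+o(1)$ and
\[
r^{2\beta}Dh=-r^\beta g\,\frac xr+2(0,y)-2\beta\frac{|y|^2}r\,\frac xr=(\mp r^\beta g,\,2y)+o(\lambda).
\]
Hence $|Dh|\asymp\lambda/a^2$ where $h$ is small, and \eqref{hyp} holds. The SDE of Proposition \ref{blow} is not strongly complete. It is complete, since its coefficients are smooth and grow at most linearly.

It remains to check \eqref{norm}. We have
\[
|DX|\le Ca/\lambda=C\big(g(r)+r^{-\beta}|y|\big)^{-1}.
\]
For $q=\infty$, the left side of \eqref{norm} is therefore at most $C/g(r)\le CN(r)$. For $q<\infty$, since $q>d-1$, its $q$-th power is at most
\[
C\int_{\R^{d-1}}\big(g(r)+|y|\big)^{-q}dy=Cg(r)^{-(q-d+1)}\le CN(r)^q .\qedhere
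\]
\end{proof}

\end{document}
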